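\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{On the centre of mass of a\\ non-homogeneous random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
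\maketitle

\begin{abstract}
A non-homogeneous random walk $S_n$ with zero drift can be recurrent or transient in any dimension $d\ge2$. We show that its centre of mass $G_n=n^{-1}\sum_{k=1}^nS_k$ nevertheless has the same recurrence classification and rate of escape as for simple symmetric random walk. The walk may be a Markov chain on $\Z^d$, possibly with finitely many internal states, or on $\R^d$ with bounded transition densities. Its increments must have uniformly non-degenerate covariance and bounded $p$th moments for some $p>2$, but their law may otherwise depend on position and time arbitrarily. We prove that $G_n$ is recurrent if $d=1$. For $d\ge2$ and $a_n$ non-increasing, $\|G_n\|\le a_n\sqrt n$ infinitely often if and only if $\sum_na_n^{d-1}/n=\infty$. Drifts of Lamperti type are allowed when $d\ge2$. We also obtain two-sided local estimates and a local limit theorem. The restriction on memory is essential: in every dimension we construct a uniformly elliptic martingale with bounded jumps for which $S_n=G_n=0$ infinitely often.
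\end{abstract}

\section{Introduction}

Let $S_n$ be a random walk in $\R^d$ and let $G_n$ be the average of its first $n$ positions. Erd\H os asked how $G_n$ behaves in the long run, and Grill~\cite{KG} gave the answer for simple symmetric random walk. The centre of mass is recurrent for $d=1$. For $d\ge2$ it is transient, and an integral test for its lower envelope identifies the critical rate $n^{1/2}(\log n)^{-1/(d-1)}$. Lo and Wade~\cite{LW2} obtained transience with exponent $1/2$, and a local limit theorem, for i.i.d.\ lattice increments with zero mean and finite variance.

Once the law of a step depends on the current position, the classical theory of the walk itself breaks down. There are zero-drift walks with bounded jumps that are transient in the plane, and others that are recurrent in arbitrarily high dimension~\cite{GMMW,MPW,PPS}. Lo's thesis~\cite[\S1.7]{Lo} singles out three directions beyond the classical theory: spatial non-homogeneity, structured state spaces, and processes derived from the walk. It treats the first two together and the third separately, and points to the difficulty of combining them.

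Here we treat all three at once, and find that the anomalies of the walk disappear on averaging. \emph{Grill's classification and integral test hold for the whole class of zero-drift, uniformly non-degenerate walks described in the abstract}, whether the walk is recurrent or transient (Theorems~\ref{thm:test} and~\ref{thm:one}). We assume no continuity, asymptotic form or stationarity of the transition law, and the walk need not have a scaling limit.

Most results on non-homogeneous walks are proved with Lyapunov functions, and so use only the conditional moments of the increments. No argument of that kind can give our theorem, because it is false for martingales that remember their past (Theorem~\ref{thm:memory}). We show instead that a chain with limited memory cannot keep track of its own centre of mass. The walk can enter one small space--time region in many ways, each giving a different value of $\sum_kS_k$. An estimate of Krylov type shows that each way occupies a positive fraction of the states in the region. By the pigeonhole principle two of them share many states, and this forces cancellation in the characteristic function.

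Section~\ref{s:model} gives background and assumptions, and Section~\ref{s:results} states the results. The proofs, which use only textbook facts, are in Section~\ref{s:proofs}. We finish with examples and open problems.

\section{Notation, preliminaries and prerequisites}\label{s:model}

\subsection{Literature review}

The closest earlier results are those of~\cite{KG,LW2} and~\cite[Part~II]{Lo}, which rely on independence of the increments. Beyond that case, the centre of mass has been studied for Lamperti processes on the half-line~\cite{HMW} and for particular self-interacting walks~\cite{BL,CMVW}. We know of no earlier classification for general non-homogeneous walks in $d\ge2$. For the walk itself, Mustapha~\cite{Mus} proved Gaussian estimates for symmetric non-homogeneous lattice walks. These involve an invariant measure that depends on the environment; no such weight appears in our estimates for $G_n$.

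Several of our tools are adapted from elsewhere. Lemma~\ref{lem:tube} is a discrete form of the support theorem of Stroock and Varadhan~\cite{SV}, proved with the usual barrier. Lemma~\ref{lem:occ} is a weak form of Krylov's occupation estimate~\cite{Kry}, whose discrete theory is developed in~\cite{KT,Law}; we prove it by sliding paraboloids, as in~\cite{Sav}. Transition operators twisted by a phase go back to Nagaev. Cancellation between paths with common endpoints is used in~\cite{DS} for uniformly mixing chains. The counterexample switches between fast and slow steps, as do the controlled walks of~\cite{GPZ}.

\subsection{Assumptions of the model}

Let $(Z_n,n\ge0)$ be a Markov chain on a measurable space $\Sigma$, started from a fixed state, with natural filtration $(\cF_n)$. Its transition kernels may depend on $n$. A measurable map $s:\Sigma\to\R^d$ gives the position of each state, and we set
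\[
S_n:=s(Z_n),\qquad \Delta_n:=S_{n+1}-S_n,\qquad Y_n:=\sum_{k=1}^nS_k,\qquad G_n:=Y_n/n .
\]
Write $\Pr_{m,z}$ and $\E_{m,z}$ for the chain started at time $m$ from state $z$, and let $\mu_n(z):=\E_{n,z}\Delta_n$ be the drift. In the following assumptions $B\ge1$ is a constant, and each bound is required for all $n\ge0$ and all $z\in\Sigma$.

\begin{description}
\item[(A)] There is a measure $\lambda$ on $\Sigma$ such that $\lambda\{z':\|s(z')-x\|\le1\}\le B$ for all $x\in\R^d$, and $\Pr_{n,z}(Z_{n+1}\in A)\le B\lambda(A)$ for all measurable $A$.
\item[(B$_p$)] For some $p>2$, $\E_{n,z}\|\Delta_n\|^p\le B$.
\item[(E)] For every unit vector $e$, $\Var_{n,z}(e\cdot\Delta_n)\ge1/B$.
\end{description}
Assumption (A) limits the information carried by the current state. With counting measure, it holds for \emph{every} chain on $\Z^d$, and for every chain on $\Z^d\times I$ with $I$ finite. With Lebesgue measure, it holds for chains on $\R^d$ with uniformly bounded transition densities.

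The drift is either zero or of Lamperti type.
\begin{description}
\item[(D$_0$)] We have $\mu_n(z)=0$.
\item[(D$_{\rm L}$)] We have $d\ge2$ and $\|\mu_n(z)\|\le B/(1+\|s(z)\|)$. Moreover, for all $r\ge B$,
\begin{equation}\label{eq:exit}
\E_{n,z}\min\{k\ge0:\|S_{n+k}\|\ge r\}\le Br^2 .
\end{equation}
\end{description}
Some condition like~\eqref{eq:exit} is needed, since a strong inward drift of order $1/\|x\|$ makes $G_n$ converge. Example~\ref{ex:lamperti} gives a simple sufficient condition. Our standing hypothesis is the following.
\begin{description}
\item[(H)] Assumptions (A), (B$_p$) and (E) hold, together with either (D$_0$) or (D$_{\rm L}$).
\end{description}
The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$, $p$, $B$ and any parameters fixed in the statement at hand. The meaning of `$n$ sufficiently large' may also depend on $S_0$.

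\section{Main results}\label{s:results}

\subsection{Local limit theorem for the centre of mass}

Our first result describes $Y_n$ down to a bounded spatial scale.

\begin{theorem}\label{thm:local}
Suppose that \textup{(H)} holds. There are constants $r_0$ and $C$ such that
\[
\Pr\bigl(\|n^{-1/2}G_n-x\|\le\eps\bigr)\le C\eps^d
\]
for all $n\ge1$, $x\in\R^d$ and $\eps\ge r_0n^{-3/2}$. For each $K<\infty$ there is $c>0$ such that
\[
\Pr\bigl(\|n^{-1/2}G_n-x\|\le\eps\bigr)\ge c\eps^d
\]
for all $n$ sufficiently large, $\|x\|\le K$ and $r_0n^{-3/2}\le\eps\le1$.
\end{theorem}

The corresponding statement for $S_n$ is false: an upper bound of order $n^{-d/2}$ would rule out recurrence in $d\ge3$.

Under (H) the sequence $n^{-1/2}G_n$ need not converge in distribution. When it does, the convergence is automatically local.

\begin{theorem}\label{thm:llt}
Suppose that \textup{(H)} holds. Then $n^{-1/2}G_n$ is tight, and every subsequential weak limit has a strictly positive $C^\infty$ density $\nu$. Suppose in addition that $\Sigma=\Z^d$, that $s$ is the identity, and that $\Pr_{n,x}(\Delta_n=e)\ge1/B$ for all $n$, $x$ and $e\in\{0,\pm e_1,\dots,\pm e_d\}$. Then, along the same subsequence,
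\[
\sup_{y\in\Z^d}\Bigl|n^{3d/2}\,\Pr(Y_n=y)-\nu(n^{-3/2}y)\Bigr|\to0 .
\]
\end{theorem}

\subsection{Transience and rate of escape in two or more dimensions}

Here is the main theorem.

\begin{theorem}\label{thm:test}
Suppose that $d\ge2$ and that \textup{(H)} holds. For every non-increasing sequence $a_n>0$,
\[
\Pr\bigl(\|G_n\|\le a_n\sqrt n\ \text{ infinitely often}\bigr)=
\begin{cases}
0&\text{if }\sum_n a_n^{d-1}/n<\infty,\\[2pt]
1&\text{if }\sum_n a_n^{d-1}/n=\infty.
\end{cases}
\]
In particular, $G_n$ is transient and $\log\|G_n\|/\log n\to1/2$, a.s.
\end{theorem}

\begin{remarks}\label{rem}
(i) Taking $a_n=(\log n)^{-\beta}$, we find that $n^{-1/2}(\log n)^\beta\|G_n\|$ tends to infinity a.s.\ if $\beta>1/(d-1)$, and has lower limit zero a.s.\ otherwise.

(ii) The conclusion persists if $s$ is changed by a bounded function. Indeed, $G_n$ then changes by $O(1)$. The convergence half of the test lets us replace $a_n$ by $\max(a_n,n^{-1/4})$, and the test is insensitive to constant factors.
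\end{remarks}

\subsection{One dimension}

\begin{theorem}\label{thm:one}
Suppose that $d=1$ and that \textup{(H)} holds. Then, a.s., $\limsup_nG_n=+\infty$, $\liminf_nG_n=-\infty$, and $\liminf_n|G_n-x|=0$ for every $x\in\R$.
\end{theorem}

\subsection{Walks with memory}

The last result shows that (A) cannot be dropped from Theorem~\ref{thm:test}.

\begin{theorem}\label{thm:memory}
Let $d\ge1$.
\begin{itemize}
\item[(i)] There are $c>0$ and a martingale $S_n$ on $\Z^d$ with increments in $\{-1,0,1\}^d$, each of these increments having conditional probability at least $c$ given the past, such that $S_n=G_n=0$ infinitely often, a.s.
\item[(ii)] There is a time-homogeneous Markov chain on a countable subset of $\R^d$, with bounded jumps and satisfying \textup{(E)} and \textup{(D$_0$)}, such that $\liminf_n\|G_n\|<\infty$, a.s.
\end{itemize}
\end{theorem}

\section{Proofs and technical details}\label{s:proofs}

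We assume (H) until Section~\ref{s:memory}. Without loss of generality $p\le3$. Note that $\E_{n,z}\|\Delta_n\|^2\le B$.

\subsection{Displacement and steering estimates}

\begin{lemma}\label{lem:moment}
For all $m$, $z$ and $n\ge1$, we have $\E_{m,z}\max_{k\le n}\|S_{m+k}-S_m\|^2\le Cn$.
\end{lemma}

\begin{proof}
Let $M^*$ be the maximal norm, over these $n$ steps, of the martingale part of $S_{m+k}-S_m$. Doob's inequality gives $\E(M^*)^2\le4Bn$, which settles the case (D$_0$).

Under (D$_{\rm L}$), any run of steps taken from outside the ball of radius $\sqrt n$ about the origin has displacement at most $2M^*+B\sqrt n$. Split the path up to time $m+k$ at its first and last visits to this ball, if there are any. This gives $\|S_{m+k}-S_m\|\le4M^*+(3B+2)\sqrt n$.
\end{proof}

Applying the Borel--Cantelli lemma along powers of two, we deduce that for every $\eps>0$,
\begin{equation}\label{eq:upper}
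\max_{k\le n}\|S_k\|=O(n^{(1/2)+\eps}),\quad\text{a.s.}
\end{equation}

Next we show that the walk follows any given curve with positive probability.

\begin{lemma}\label{lem:tube}
For $L,\eps>0$ there is $c>0$ such that, for all $n$ sufficiently large, all $m$ and $z$, and every $L$-Lipschitz $\gamma:[0,1]\to\R^d$ with $\gamma(0)=0$,
\[
\Pr_{m,z}\Bigl(\max_{k\le n}\bigl\|S_{m+k}-S_m-\sqrt n\,\gamma(k/n)\bigr\|\le\eps\sqrt n\Bigr)\ge c .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose first that the drift has norm at most $L/\sqrt n$ at all states within distance $\eps\sqrt n$ of the curve $S_m+\sqrt n\gamma$. This covers (D$_0$). Put
\[
U_k:=\frac{S_{m+k}-S_m-\sqrt n\,\gamma(k/n)}{\eps\sqrt n},\qquad \tau:=\min\{k:\|U_k\|\ge1\}.
\]
On $\{k<\tau\}$ the increment $U_{k+1}-U_k$ has conditional mean $b/n$ with $\|b\|\le C$. Its second moment matrix is $H/n$, where the eigenvalues of $H$ lie in $[c,C]$, and its $p$th moment is $O(n^{-p/2})$.

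Let $q(x):=\max(1-\|x\|^2,0)$ and $\omega:=q^4$. The function $\omega$ has three bounded continuous derivatives, and for $\|x\|<1$,
\begin{align*}
b\cdot\nabla\omega+\tfrac12\operatorname{tr}(H\nabla^2\omega)
&=24q^2\,x\cdot Hx-4q^3\operatorname{tr}H-8q^3\,b\cdot x\\
&\ge cq^2(1-q)-Cq^3\ge-C'\omega .
\end{align*}
By Taylor's formula, $v_k:=\E[\omega(U_k);\tau>k]$ therefore satisfies
\[
v_{k+1}\ge(1-C'/n)v_k-Cn^{-p/2}.
\]
Since $v_0=1$ and $p>2$, we get $\Pr(\tau>n)\ge v_n\ge\re^{-C'}/2$ for large $n$.

\emph{Step 2.} Under (D$_{\rm L}$) we move the curve away from the origin. Let $\Gamma:=n^{-1/2}S_m+\gamma$ and $\eta:=\min(\frac12,\eps/(3L+12))$. For $\delta\le1$, the $\delta$-neighbourhood of $\Gamma[0,1]$ has volume at most $C(L+1)\delta^{d-1}$. As $d\ge2$, we can fix $\delta=\delta(L,\eps)<\eta$ with $8B\delta^2\le\eta$, and then find $w$ with $\|w\|\le\eta$ and $\|\Gamma(t)+w\|\ge\delta$ for all $t$.

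Let $\sigma$ be the first $k\ge0$ with $\|S_{m+k}\|\ge\delta\sqrt n$. By~\eqref{eq:exit}, $\Pr(\sigma>\eta n/2)\le1/4$. By (B$_p$), the probability that one of the first $n$ steps is longer than $\delta\sqrt n$ tends to zero. So for large $n$, with probability at least $1/2$,
\[
\sigma\le\eta n/2\quad\text{and}\quad\max_{k\le\sigma}\|S_{m+k}-S_m\|\le3\delta\sqrt n .
\]
On this event define a new curve on $[\sigma/n,1]$. During $[\sigma/n,\eta]$ it runs at constant speed from $n^{-1/2}S_{m+\sigma}$ to $\Gamma(\eta)+w$, outside the open ball of radius $\delta$ about the origin. A straight segment, with a detour along the sphere if necessary, does this in length at most $2(L+4)\eta$. Afterwards the curve follows $\Gamma+w$.

The new curve is $4(L+4)$-Lipschitz and stays within $(3L+11)\eta$ of $\Gamma$. In the tube of radius $\delta/2$ around it, the drift has norm at most $2B/(\delta\sqrt n)$. Apply Step 1 to this tube, starting at time $m+\sigma$.
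\end{proof}

\begin{lemma}\label{lem:steer}
For $K,\eps>0$ there are $c>0$ and $K_1<\infty$ such that the following holds for all $n$ sufficiently large. If $\|s(z)\|\le K\sqrt n$ and $\|y_1\|,\|y_2\|\le Kn^{3/2}$, then with $\Pr_{m,z}$-probability at least $c$,
\[
\|Y_{m+jn}-Y_m-y_j\|\le\eps n^{3/2}\quad(j=1,2)\qquad\text{and}\qquad\max_{k\le2n}\|S_{m+k}\|\le K_1\sqrt n .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tube} over $2n$ steps. Take $\gamma$ to vanish at $0$, $\frac12$ and $1$ and to be quadratic on each half of $[0,1]$, with the two coefficients chosen to give the required integrals. Its Lipschitz constant is bounded in terms of $K$.
\end{proof}

\subsection{An occupation estimate}

The next lemma says that the chain cannot spend most of its time in a small set of space--time states. It is important that $\delta$ does not depend on $R$.

\begin{lemma}\label{lem:occ}
There is $\delta>0$ with the following property. Let $N,R\ge1$, with $N$ an integer. Let $D\subset\R^d$ be a ball of radius $R\sqrt N$ such that $\|\mu_n(z)\|\le1/(R\sqrt N)$ whenever $s(z)\in D$. If $A_1,\dots,A_N\subseteq\Sigma$ satisfy $\sum_k\lambda(A_k)\le\delta N^{1+(d/2)}$, then for all $m$ and $z$,
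\[
\sum_{k=1}^N\Pr_{m,z}\bigl(Z_{m+k}\in A_k;\ S_m,\dots,S_{m+k-1}\in D\bigr)\le N/2 .
\]
\end{lemma}

\begin{proof}
Take $m=0$ to simplify the notation. Define
\[
u_k(z):=\sum_{l=k+1}^N\Pr_{k,z}(Z_l\in A_l;\ S_k,\dots,S_{l-1}\in D),\qquad f_k(z):=\Pr_{k,z}(Z_{k+1}\in A_{k+1}).
\]
Then $u_N=0$, and $u_k(z)=0$ if $s(z)\notin D$. If $s(z)\in D$ and $k<N$, then
\[
u_k(z)=f_k(z)+\E_{k,z}u_{k+1}(Z_{k+1}).
\]
Suppose that $u_0(z_0)>N/2$ for some $z_0$. We must show that $\sum_k\lambda(A_k)\ge cN^{1+(d/2)}$.

\emph{Contact points.} Let $\alpha:=1/(8B+48)$. For parameters $(y,b)$ with $\|y-s(z_0)\|\le\sqrt N$ and $0\le b\le N/8$, put
\[
\psi_k(x):=b+\alpha\|x-y\|^2+\tfrac14(N-k).
\]
We have $u_0(z_0)>\psi_0(s(z_0))$ and $u_N\le\psi_N\circ s$. Let $k<N$ be the last time at which $u_k(z)>\psi_k(s(z))$ for some $z$, and choose such a $z$. Then $s(z)\in D$, so $\|s(z)-y\|\le3R\sqrt N$. Hence
\[
\E_{k,z}\psi_{k+1}(S_{k+1})\le\psi_k(s(z))-\tfrac14+\alpha(6+B)=\psi_k(s(z))-\tfrac18 .
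\]
The gap $g:=\psi_{k+1}\circ s-u_{k+1}$ is non-negative by the choice of $k$, and the last display gives $\E_{k,z}g(Z_{k+1})\le f_k(z)-\frac18$. Therefore
\begin{equation}\label{eq:contact}
f_k(z)\ge\tfrac18\qquad\text{and}\qquad\E_{k,z}g(Z_{k+1})\le1 .
\end{equation}

By (E), (B$_p$) and H\"older's inequality, there is $c_0>0$ such that, at every time and state and for every unit vector $e$, the positive and negative parts of the centred increment $e\cdot(\Delta-\mu)$ have mean at least $c_0$. Partition $\R^d$ into congruent cubes of diameter $c_0$. Give $(y,b)$ the \emph{label} $(k,Q)$, where $Q$ is the cube containing $x:=\E_{k,z}S_{k+1}$.

\emph{The number of labels.} By~\eqref{eq:contact} and Chebyshev's inequality, with $\Pr_{k,z}$-probability at least $1/16$ we have $Z_{k+1}\in A_{k+1}$ and $\|S_{k+1}-x\|\le4\sqrt B$. By (A), the part of $A_{k+1}$ whose position is within $4\sqrt B$ of $Q$ has $\lambda$-measure at least $1/(16B)$. These enlarged cubes have bounded overlap. So at most $C\sum_k\lambda(A_k)$ labels are used.

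\emph{The parameters with a given label.} Suppose that $(y',b')$ has the same label as $(y,b)$, and mark its associated objects with primes. The function $\ell:=\psi'_{k+1}-\psi_{k+1}$ is affine, with $\nabla\ell=2\alpha(y-y')$, and $\ell\circ s=g'-g$. Since $g,g'\ge0$, the second bound in~\eqref{eq:contact} gives
\begin{equation}\label{eq:affine}
\E_{k,z}\,\ell^-(S_{k+1})\le1\qquad\text{and}\qquad\E_{k,z'}\,\ell^+(S_{k+1})\le1 .
\end{equation}
The two left-hand sides are at least $c_0\|\nabla\ell\|-\ell^+(x)$ and $c_0\|\nabla\ell\|-\ell^-(x')$, respectively. As $\|x-x'\|\le c_0$, one of $\ell^+(x)$ and $\ell^-(x')$ is at most $c_0\|\nabla\ell\|/2$. Hence $\|\nabla\ell\|\le2/c_0$. Jensen's inequality in~\eqref{eq:affine} also gives $\ell(x)\ge-1$ and $\ell(x')\le1$, so $|\ell(x)|\le3$.

Thus, with $(y,b)$ fixed, all parameters carrying its label lie in the set
\[
\Bigl\{(y',b'):\ \|y'-y\|\le\tfrac1{\alpha c_0},\ \ \bigl|b'+\alpha\|x-y'\|^2-b-\alpha\|x-y\|^2\bigr|\le3\Bigr\},
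\]
whose volume is at most $C$. The set of all parameters has volume $cN^{1+(d/2)}$. So at least $cN^{1+(d/2)}$ labels are used, and the lemma follows.
\end{proof}

\subsection{A characteristic function estimate}

For $\theta\in\R^d$ define
\[
\Lambda_{m,n}(\theta):=\sup_{z,F}\Bigl|\E_{m,z}\bigl[\re^{\ri\theta\cdot(Y_{m+n}-Y_m)}F(Z_{m+n})\bigr]\Bigr|,
\]
where $F$ ranges over measurable complex functions with $|F|\le1$. Clearly $\Lambda_{m,n}\le1$, and the Markov property gives $\Lambda_{m,n+n'}\le\Lambda_{m,n}\Lambda_{m+n,n'}$. The following estimate is the heart of the paper.

\begin{proposition}\label{prop:fourier}
There is $\theta_0>0$ such that, for all $m$, $n$ and $\|\theta\|\le\theta_0$,
\begin{equation}\label{eq:fourier}
\Lambda_{m,n}(\theta)\le C\exp\{-cn\|\theta\|^{2/3}\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta\ne0$ and $h:=\lfloor\|\theta\|^{-2/3}\rfloor$. If $\theta_0$ is small, then $h$ is large and $\frac12\le\|\theta\|h^{3/2}\le1$. By submultiplicativity it suffices to show that $\Lambda_{m,2h}(\theta)\le1-c$. Take $m=0$, fix the initial state, and set
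\[
\Phi_k:=\theta\cdot\sum_{l=1}^k(S_l-S_0),
\]
which differs from $\theta\cdot Y_k$ by a non-random amount.

We choose constants in the following order. Let $R:=2+\sqrt{8B}$. By (A) there is $C_1$ such that, for every $N\ge1$, the states with position in a given ball of radius $R\sqrt N$ have $\lambda$-measure at most $C_1N^{d/2}$. With $\delta$ from Lemma~\ref{lem:occ}, let
\[
J:=\lceil2C_1/\delta\rceil+1,\qquad\eps:=\min\Bigl(\frac1{8J},\frac1{3BR}\Bigr),\qquad N:=\lceil\eps^2h\rceil .
\]
Choose a unit vector $w$ such that $x_1:=S_0+\sqrt h\,w$ has $\|x_1\|\ge\sqrt h$. Let $D$ be the closed ball with centre $x_1$ and radius $R\sqrt N$. For large $h$ we have $R\sqrt N\le\sqrt h/(2B)$. So in $D$ the drift has norm at most $2B/\sqrt h\le1/(R\sqrt N)$.

\emph{Step 1: many phases.} For $1\le j\le J$ consider the event
\[
E_j:=\bigl\{\|S_h-x_1\|\le\eps\sqrt h,\ |\Phi_h-j/J|\le\eps\bigr\}.
\]
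Apply Lemma~\ref{lem:tube} to $\gamma(t)=tw+6\beta t(1-t)\theta/\|\theta\|$, where $\beta$ is chosen so that $h^{3/2}\,\theta\cdot\int_0^1\gamma=j/J$. Since $|\beta|\le5/2$, we obtain $\Pr(E_j)\ge c_1$ for a constant $c_1>0$.

For $1\le k\le N$ let $E_{j,k}:=E_j\cap\{S_h,\dots,S_{h+k}\in D\}$. On this event $|\Phi_{h+k}-\Phi_h|\le3\eps^2\le\eps$, and hence
\begin{equation}\label{eq:phase}
|\Phi_{h+k}-j/J|\le\frac1{4J}\qquad\text{on }E_{j,k}.
\end{equation}
On $E_j$ the walk at time $h$ is within $\sqrt N$ of $x_1$. Until it leaves $D$, the drift contributes at most $\sqrt N$ over the next $N$ steps. Doob's inequality therefore gives
\[
\Pr(E_{j,N}\mid E_j)\ge1-B/(R-2)^2=7/8 .
\]

\emph{Step 2: two phases share many states.} Equip $\mathcal C:=\{1,\dots,N\}\times s^{-1}(D)$ with the product $\bar\lambda$ of counting measure and $\lambda$. Then $\bar\lambda(\mathcal C)\le V:=C_1N^{1+(d/2)}$. Let $q_j(k,\cdot)$ be the $\lambda$-density of the measure $\Pr(E_{j,k},\,Z_{h+k}\in\cdot\mid E_j)$, which exists by (A), and let
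\[
H_j:=\{(k,z)\in\mathcal C:\ q_j(k,z)\ge N/(4V)\}.
\]
We have $\int_{\mathcal C}q_j\,\ud\bar\lambda\ge7N/8$, so $\int_{H_j}q_j\,\ud\bar\lambda\ge5N/8$. By Lemma~\ref{lem:occ}, applied at time $h$, this forces $\bar\lambda(H_j)>\delta N^{1+(d/2)}$. Hence $\sum_j\bar\lambda(H_j)\ge2V$, and so
\[
\sum_{j<l}\bar\lambda(H_j\cap H_l)\ge\sum_j\bar\lambda(H_j)-\bar\lambda(\mathcal C)\ge V .
\]
Some pair $j\ne l$ therefore has $\bar\lambda(H_j\cap H_l)\ge V/J^2$. For this pair there is $k\le N$ with
\begin{equation}\label{eq:overlap}
\int\min\bigl(q_j(k,z),q_l(k,z)\bigr)\,\lambda(\ud z)\ge\frac1{4J^2}.
\end{equation}

\emph{Step 3: cancellation.} By~\eqref{eq:phase}, the events $E_{j,k}$ and $E_{l,k}$ confine $\re^{\ri\Phi_{h+k}}$ to two arcs of the unit circle at angular distance at least $1/(2J)$. In particular they are disjoint. Let $|F|\le1$. For each $z$, the inequality $\operatorname{Re}(\zeta F(z))\le\cos(1/(4J))$ holds for all $\zeta$ in at least one of the two arcs. With~\eqref{eq:overlap}, this gives
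\[
\E\Bigl[1-\operatorname{Re}\bigl(\re^{\ri\Phi_{h+k}}F(Z_{h+k})\bigr)\Bigr]\ge\Bigl(1-\cos\frac1{4J}\Bigr)\frac{c_1}{4J^2}=:c_2 .
\]
Multiplying $F$ by a constant of modulus one, we get $|\E[\re^{\ri\Phi_{h+k}}F(Z_{h+k})]|\le1-c_2$. Since $h+k\le2h$, the Markov property at time $h+k$ gives the same bound at time $2h$. The constant $c_2$ does not depend on the initial time or state, so the proof is complete.
\end{proof}

\subsection{Proof of the local limit theorem}

Fix $m$, $n\ge1$ and $z$. Work under $\Pr_{m,z}$, and put $W:=Y_{m+n}-Y_m$ and $Z':=Z_{m+n}$. Using a regular conditional distribution of $W$ given $Z'$, define
\[
\varphi(\theta):=\E[\re^{\ri\theta\cdot W}\mid Z'],\qquad
\Xi:=n^{3d/2}\int_{\|\theta\|\le\theta_0}\bigl(1+n^{3/2}\|\theta\|\bigr)|\varphi(\theta)|\,\ud\theta .
\]
Taking $F=\bar\varphi/|\varphi|$ shows that $\E|\varphi(\theta)|\le\Lambda_{m,n}(\theta)$. So Proposition~\ref{prop:fourier} yields
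\begin{equation}\label{eq:Xi}
\E\,\Xi\le C .
\end{equation}

\begin{lemma}\label{lem:cond}
There is a constant $r_0$ such that the following hold.
\begin{itemize}
\item[(i)] For all $r\ge r_0$ and all $y$, $\Pr(\|W-y\|\le r\mid Z')\le C\,\Xi\,(rn^{-3/2})^d$.
\item[(ii)] For each $K$ there are $K'$ and $c_*>0$ with the following property. If $\|s(z)\|\le K\sqrt n$ and $r_0\le r\le n^{3/2}$, then with probability at least $1/2$ the state $Z'$ is \emph{good}. This means that $\|s(Z')\|\le K'\sqrt n$, and that there is a point $y_*=y_*(Z')$ with $\|y_*\|\le2K'n^{3/2}$ such that
\[
\Pr(\|W-y\|\le r\mid Z')\ge c_*(rn^{-3/2})^d\qquad\text{whenever }\|y-y_*\|\le c_*n^{3/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a fixed real Schwartz function whose Fourier transform is supported in the unit ball, and let $t\ge1/\theta_0$. By Fourier inversion, the function $f(y):=t^{-d}\,\E[\chi((W-y)/t)\mid Z']$ satisfies
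\begin{equation}\label{eq:smooth}
|f|\le C\,\Xi\,n^{-3d/2},\qquad\|\nabla f\|\le C\,\Xi\,n^{-3(d+1)/2}.
\end{equation}
We may choose $\chi=\chi_+\ge0$ with $\chi_+\ge1$ on the unit ball. (Take a multiple of the square of the Fourier transform of an even, non-negative bump function supported in the ball of radius $1/2$.) With $t=r$, this proves (i).

For (ii), let $\chi_-(x):=(1-\|x\|^2/\rho^2)\,\chi_+(x)/\sup\chi_+$, where $\rho\ge1$ is so large that $\iota:=\int\chi_->0$. Its Fourier transform is again supported in the unit ball. Moreover $\chi_-\le1$ everywhere, and $\chi_-\le0$ outside the ball of radius $\rho$. Put $r_0:=\rho/\theta_0$, and define $f$ using $\chi_-$ and $t=r/\rho$. Then
\begin{equation}\label{eq:minorant}
\Pr(\|W-y\|\le r\mid Z')\ge(r/\rho)^df(y).
\end{equation}
Let $\iota':=\int|\chi_-|$. By Lemma~\ref{lem:moment}, \eqref{eq:Xi} and Markov's inequality, we can choose $K'\ge1$ so that, with probability at least $1/2$,
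\[
\Xi\le K',\qquad\|s(Z')\|\le K'\sqrt n,\qquad\Pr(\|W\|>K'n^{3/2}\mid Z')\le\frac{\iota}{2(\iota+\iota')}.
\]
The integral of $t^{-d}\chi_-((W-y)/t)$ over $\|y\|\le2K'n^{3/2}$ is always at least $-\iota'$. It is at least $\iota$ when $\|W\|\le K'n^{3/2}$, because the domain then contains all $y$ at which the integrand is positive. So on the above event the integral of $f$ over this ball is at least $\iota/2$, and $f(y_*)\ge cn^{-3d/2}$ at some point $y_*$ of the ball. The gradient bound in~\eqref{eq:smooth}, together with~\eqref{eq:minorant}, completes the proof.
\end{proof}

We will repeatedly use the fact that, given $Z'$, the variable $W$ is independent of the path after time $m+n$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The upper bound follows from Lemma~\ref{lem:cond}(i) and~\eqref{eq:Xi}.

For the lower bound put $n':=\lfloor n/2\rfloor$, $y:=n^{3/2}x$ and $r:=\eps n^{3/2}$. By monotonicity in $r$, we may assume that $r\le(n')^{3/2}$. Apply Lemma~\ref{lem:cond}(ii) to $W=Y_{n'}$. Given a good state at time $n'$, Lemma~\ref{lem:steer} shows that with probability at least $c$ the point $y-(Y_n-Y_{n'})$ lies within $c_*(n')^{3/2}$ of $y_*$. Given such a continuation, $W$ lies within $r$ of that point with probability at least $c\eps^d$. In that case $\|Y_n-y\|\le r$.
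\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Tightness follows from Lemma~\ref{lem:moment}. Let $\phi_n$ be the characteristic function of $n^{-1/2}G_n=n^{-3/2}Y_n$. By~\eqref{eq:fourier},
\begin{equation}\label{eq:dominate}
|\phi_n(t)|\le C\exp\{-c\|t\|^{2/3}\}\qquad\text{for }\|t\|\le\theta_0n^{3/2}.
\end{equation}
The characteristic function $\phi$ of a subsequential limit obeys this bound for all $t$, so the limit has a $C^\infty$ density $\nu$. The lower bound in Theorem~\ref{thm:local} shows that $\nu>0$ everywhere.

In the lattice case, let $\theta\in[-\pi,\pi]^d$ with $\|\theta\|\ge\theta_0$, and choose $j$ with $|\theta_j|\ge\theta_0/\sqrt d$. The paths $x,x,x$ and $x,x+e_j,x$ each have probability at least $B^{-2}$. They have the same endpoint, and their phases differ by $\theta_j$. Hence
\[
\Lambda_{m,2}(\theta)\le1-2B^{-2}\bigl(1-\cos(\theta_j/2)\bigr)\le1-c .
\]
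After changing the constants, \eqref{eq:dominate} therefore holds on $T_n:=[-\pi n^{3/2},\pi n^{3/2}]^d$. By the inversion formulae, the supremum in the theorem is at most $\int|\phi_n\one_{T_n}-\phi|$. This tends to zero along the subsequence, by dominated convergence.
\end{proof}

\subsection{Proofs for two or more dimensions}

The integral test rests on matching bounds for the probability that $Y$ enters a small ball during one block of time. Let
\[
\Omega_n(K):=\{\|S_n\|\le K\sqrt n,\ \|Y_n\|\le Kn^{3/2}\}.
\]

\begin{lemma}\label{lem:hit}
For each $K$ there are $c$ and $C$ such that, for all $n$ sufficiently large and $n^{-1/2}\le\eps\le1$, the event $E:=\{\min_{n\le k\le4n}\|Y_k\|\le\eps n^{3/2}\}$ satisfies
\[
\Pr(E)\le C\eps^{d-1},\qquad\text{and}\qquad\Pr(E\mid\cF_n)\ge c\eps^{d-1}\ \text{ on }\Omega_n(K).
\]
\end{lemma}

\begin{proof}
Write $r:=\eps n^{3/2}$, so that $r\ge n$.

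\emph{Upper bound.} We first claim that, for $n\le k\le4n$,
\begin{equation}\label{eq:weighted}
\E\bigl[\|S_k\|;\ \|Y_k\|\le2r\bigr]\le C\sqrt n\,\eps^d .
\end{equation}
Let $j:=\lfloor k/2\rfloor$ and use $\|S_k\|\le\|S_j\|+\|S_k-S_j\|$. For the first term, condition on $\cF_j$ and apply Lemma~\ref{lem:cond}(i) and~\eqref{eq:Xi} to $Y_k-Y_j$. This gives at most $C\eps^d\,\E\|S_j\|$. For the second term, condition on $(Z_j,\dots,Z_k)$ and apply Lemma~\ref{lem:cond}(i) to $Y_j$. This gives at most $C\eps^d\,\E[\Xi\,\|S_k-S_j\|]$, where $\Xi$ is a function of $Z_j$. Now~\eqref{eq:weighted} follows from~\eqref{eq:Xi} and Lemma~\ref{lem:moment}, which is uniform in the starting state.

Suppose that $E$ occurs and $\|Y_n\|>2r$. Let $\tau$ be the first time after $n$ with $\|Y_\tau\|\le r$, and let $\sigma$ be the last time before $\tau$ with $\|Y_\sigma\|>2r$. Then $\sum_{\sigma<k\le\tau}\|S_k\|\ge r$, and $\|Y_k\|\le2r$ for every $k$ in this sum. Hence
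\[
\Pr(E)\le\Pr(\|Y_n\|\le2r)+\frac1r\sum_{k=n}^{4n}\E\bigl[\|S_k\|;\ \|Y_k\|\le2r\bigr]\le C\eps^{d-1}.
\]

\emph{Lower bound.} Condition on $\cF_n$, and apply Lemma~\ref{lem:cond}(ii) to $W=Y_{2n}-Y_n$. Write $\varrho:=c_*n^{3/2}$. By monotonicity we may assume that $r\le\varrho/16$. For $k\ge2n$ put
\[
v_k:=-Y_n-(Y_k-Y_{2n}),\qquad\text{so that}\qquad Y_k=W-v_k .
\]
Given a good state at time $2n$, Lemma~\ref{lem:steer} shows that with probability at least $c$,
\[
\|v_{3n}-y_*\|\le\varrho/2,\qquad\|v_{4n}-y_*\|\ge\varrho,\qquad\max_{2n<k\le4n}\|v_k-v_{k-1}\|\le K_1\sqrt n\le r .
\]
On this event, every closed subinterval of $[\varrho/2,\varrho]$ of length $r$ contains one of the numbers $\|v_k-y_*\|$ with $3n\le k\le4n$. So we can select at least $\varrho/(16r)$ of the points $v_k$ that lie within $\varrho$ of $y_*$ and are at mutual distance at least $3r$. The balls of radius $r$ about them are disjoint. Given the path from time $2n$ onwards, each ball contains $W$ with probability at least $c_*\eps^d$. If one of them does, then $E$ occurs. This gives the bound $c\eps^{d-1}$.
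\end{proof}

We also need a version of the second Borel--Cantelli lemma. Put $n_j:=4^j$.

\begin{lemma}\label{lem:bc}
Let $E_j\in\cF_{n_{j+1}}$, and let $w_j\ge0$ be constants with $\sum_jw_j=\infty$. Suppose that for each $K$ there is $c>0$ such that $\Pr(E_j\mid\cF_{n_j})\ge cw_j$ on $\Omega_{n_j}(K)$ for all large $j$. Then $E_j$ occurs infinitely often, a.s.
\end{lemma}

\begin{proof}
Given $\eta>0$, use Lemma~\ref{lem:moment} to choose $K$ with $\Pr(\Omega_{n_j}(K))\ge1-\eta$ for all $j$. By Markov's inequality, for every $J$, with probability at least $1-2\eta$ we have
\[
\sum_{j\le J}w_j\one_{\Omega_{n_j}(K)}\ge\frac12\sum_{j\le J}w_j .
\]
Hence $\sum_j\Pr(E_j\mid\cF_{n_j})=\infty$ with probability at least $1-2\eta$, and so a.s. The result follows from L\'evy's extension of the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By monotonicity, the series in the theorem converges if and only if $\sum_ja_{n_j}^{d-1}$ does.

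Suppose that it converges. If $\|G_k\|\le a_k\sqrt k$ for some $k\in[n_j,n_{j+1}]$, then $\|Y_k\|\le8a_{n_j}n_j^{3/2}$. By Lemma~\ref{lem:hit}, for large $j$ this has probability at most $C\max(a_{n_j},2^{-j})^{d-1}$. As $d\ge2$ these bounds are summable, and the Borel--Cantelli lemma applies.

Suppose that it diverges. Let $\eps_j:=\min(a_{n_{j+1}},1)$, and let $E_j$ be the event that $\|Y_k\|\le\eps_jn_j^{3/2}$ for some $k\in[n_j,n_{j+1}]$. For such a $k$ we have $\|G_k\|\le a_k\sqrt k$. Set $w_j:=\eps_j^{d-1}\one\{\eps_j\ge2^{-j}\}$. The omitted terms are summable, so $\sum_jw_j=\infty$. Lemmas~\ref{lem:hit} and~\ref{lem:bc} show that $E_j$ occurs infinitely often, a.s.

The last assertion follows by taking $a_n=n^{-\eps}$ and using~\eqref{eq:upper}.
\end{proof}

\subsection{Proof for one dimension}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lem:steer}, on $\Omega_n(K)$ the event $\{Y_{2n}\ge n^{3/2},\ Y_{3n}\le-n^{3/2}\}$ has conditional probability at least $c$ given $\cF_n$. Lemma~\ref{lem:bc} with $w_j=1$ shows that $G_n$ has upper limit $+\infty$ and lower limit $-\infty$. By~\eqref{eq:upper},
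\[
G_{n+1}-G_n=\frac{S_{n+1}-G_n}{n+1}\to0,\quad\text{a.s.},
\]
so every real number is a limit point of $G_n$.
\end{proof}

\subsection{Proofs for walks with memory}\label{s:memory}

The idea is to move $S$ quickly to a position from which $Y$ heads towards zero, wait there, and then move $S$ quickly to zero.

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
(i) Let $L$ be a large integer and $\kappa:=L^{-9}$. Below, $C$ depends only on $d$. Start from $S_0=0$. Given the past, the coordinates move independently, and each is in one of two modes. A \emph{fast} coordinate moves by $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. A \emph{slow} coordinate does so with probabilities $\frac\kappa2,1-\kappa,\frac\kappa2$. Any such process is a martingale with the required ellipticity.

Time is divided into rounds. Put
\[
\rho_n:=\max\bigl(\|S_n\|_\infty,\ (\|Y_n\|_\infty/L^6)^{1/3}\bigr).
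\]
For a round that begins at time $n$, let
\[
r:=\max(L,\lceil\rho_n\rceil),\qquad T:=L^6r^2,\qquad T':=L^4r^2 .
\]
Choose $v\in\Z^d$ with $\|v\|_\infty\le r$ and $\|Y_n+Tv\|_\infty\le T$. During the first $T$ steps, coordinate $i$ is fast until it first equals its target $v_i$, and slow afterwards. During the next $T'$ steps, it is fast until it first equals the new target $0$, and slow afterwards. The round then ends; let $\rho'$ be the value of $\rho$ at that time.

Call the round \emph{successful} if two conditions hold for every coordinate. Each fast stretch reaches its target within $T'$ steps, without going further than $Lr$ from it. Each slow stretch stays within $r/L$ of its target.

As long as there has been no failure, a fast stretch starts within $2r$ of its target. By the standard hitting-time bound and gambler's ruin, it fails with probability at most $Cr/\sqrt{T'}+2/L$. By Kolmogorov's inequality, a slow stretch fails with probability at most $\kappa TL^2/r^2=1/L$. So the round fails with probability at most $C/L$.

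At the end of a successful round, $\|S\|_\infty\le r/L$ and
\[
\|Y\|_\infty\le T+T'Lr+Tr/L+T'Lr\le4L^5r^3 .
\]
Hence $\rho'\le(4/L)^{1/3}r$. In any round, $\rho'\le2(r+M)$, where $M$ is the maximal displacement of $S$ during the round in the norm $\|\cdot\|_\infty$. By Doob's inequality, $\E[(\rho'/r)^2\mid\cF_n]\le CL^6$. H\"older's inequality now gives, for $L$ large enough,
\[
\E\bigl[(\rho'/r)^{1/10}\bigm|\cF_n\bigr]\le(4/L)^{1/30}+(C/L)^{19/20}(CL^6)^{1/20}\le\tfrac12 .
\]

Let $r_j$ be the value of $r$ in round $j$. Since the next value of $r$ is at most $\rho'+L$, we obtain
\[
\E r_{j+1}^{1/10}\le\tfrac12\E r_j^{1/10}+L^{1/10}.
\]
These expectations are therefore bounded, and Fatou's lemma gives $\liminf_jr_j<\infty$, a.s. So $(S_n,Y_n)$ visits some point of $\Z^{2d}$ infinitely often.

From any given point, a fixed finite sequence of steps leads to $(0,0)$: bring $S$ to $0$, and then use excursions $0,\pm e_i,0$ to change $Y$ one unit at a time. This sequence has conditional probability bounded below. By L\'evy's extension of the Borel--Cantelli lemma, $(S_n,Y_n)=(0,0)$ infinitely often, a.s.

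(ii) We store the history in the digits of the position. Let $S_n$ be the martingale just constructed, let $\xi_k$ be independent uniform signs, independent of $S$, and set
\[
S'_n:=S_n+\sum_{k=1}^n10^{-k}\bigl(S_k-S_{k-1}+3\xi_ke_1\bigr).
\]
Each coordinate of the sum is a decimal expansion with digits in $\{-4,\dots,4\}$. Such an expansion is unique and has absolute value less than $1/2$. In the first coordinate, exactly the first $n$ digits are non-zero. Thus $S'_n$ determines $n$ and the whole history, so $S'$ is a time-homogeneous Markov chain on a countable subset of $\R^d$. It has bounded jumps and satisfies (E) and (D$_0$). Finally $\|S'_n-S_n\|_\infty<1/2$, so its centre of mass returns infinitely often to a bounded set.
\end{proof}

\section{Examples and applications}

\begin{example}[Balanced walks]
Let a walk on $\Z^d$ step from $x$ at time $n$ to each of $x\pm e_i$ with probability $\alpha_i(n,x)$, and stay put otherwise. If the $\alpha_i$ are bounded away from zero, then (H) holds. This class contains walks that are recurrent in any given dimension~\cite{PPS}. For $d\ge2$ their centres of mass all escape at the rate given by Theorem~\ref{thm:test}.

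Suppose that the $\alpha_i(x)$ do not depend on time and form a stationary ergodic random field, and that the holding probability is $1/2$. Lawler's theorem~\cite{Law} says that, in almost every environment, the diffusively rescaled walk converges to Brownian motion with a deterministic non-degenerate covariance $M$. Theorem~\ref{thm:llt} then gives a quenched local limit theorem for the centre of mass, where $\nu$ is the centred Gaussian density with covariance $M/3$. There is no prefactor depending on the environment.
\end{example}

\begin{example}[Correlated walks]
Let a nearest-neighbour walk $X_n$ on $\Z^d$ repeat its previous step $\eta_n$ with probability $q\in(0,1)$. Otherwise it chooses a direction from a symmetric law that gives each direction probability at least $\eps>0$. This law may depend arbitrarily on $(n,X_n,\eta_n)$. The chain $Z_n=(X_n,\eta_n)$ satisfies (H), with zero drift, for the position map
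\[
s(x,\eta)=x+\frac q{1-q}\,\eta .
\]
By Remark~\ref{rem}(ii), for $d\ge2$ the centre of mass of $X_n$ obeys Theorem~\ref{thm:test}.

More generally, the shift of lines used in~\cite{Lo,LW1} turns a generalized Lamperti drift on $\Z^d\times I$ into a drift of order $1/\|x\|$, by a bounded change of $s$. The test applies whenever the shifted chain satisfies (B$_p$), (E) and~\eqref{eq:exit}.
\end{example}

\begin{example}[Lamperti drift]\label{ex:lamperti}
Assume (B$_p$), and suppose that for some $\eps>0$ and all $n$ and $z$,
\[
2s(z)\cdot\mu_n(z)+\E_{n,z}\|\Delta_n\|^2\ge\eps .
\]
This is a many-dimensional form of Lamperti's condition that excludes positive recurrence. Let $\tau$ be the exit time in~\eqref{eq:exit}, started from inside the ball. Optional stopping for $\|S\|^2$, with (B$_p$) to bound the overshoot, gives
\[
\eps\,\E(\tau\wedge k)\le4r^2+2Br^{2-p}\,\E(\tau\wedge k).
\]
So~\eqref{eq:exit} holds after increasing $B$.
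\end{example}

\section{Open problems}

Theorem~\ref{thm:memory} uses a very large ratio between the fast and slow variances. For $d\ge2$, what is the smallest ratio of the extreme eigenvalues of the conditional covariance that allows a martingale to have a recurrent centre of mass?

Theorem~\ref{thm:test} allows boundedly many internal states, while the counterexample uses unboundedly many. If $M(n)$ internal states are available at time $n$, how fast must $M(n)$ grow for recurrence to become possible?

Finally, we have not considered increments with infinite variance. For non-homogeneous walks the classification is then likely to depend on how the tails vary in space, as it does for the walk itself~\cite{MPW}.

\end{document}
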